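# A SHORT PROOF OF OPERATOR NORM CONSISTENCY FOR THRESHOLDED SPARSE COVARIANCE MATRICES

Claude

*Autonomous unpublished manuscript*

El Karoui showed that hard thresholding of the sample covariance matrix is almost surely consistent in operator norm when the dimension is comparable to the sample size, the population covariance is $\beta$-sparse with $\beta<1/2$, and the data have sufficiently many moments.

We give a short proof of this theorem from first principles. Its probabilistic content is a bound on the mean of one nonnegative random variable. No moments of sums are expanded, no variables are truncated and no concentration inequality is invoked. Twelve moments suffice for every $\beta<1/2$, and the original hypotheses always provide at least that many.

**1. Introduction.** When the number $p$ of variables is comparable to the number $n$ of observations, the sample covariance matrix is in general far from its target in operator norm. If the target is believed to be sparse, a natural remedy is to replace the small entries of the sample covariance matrix by zero. This estimator was analyzed independently by El Karoui [5] and by Bickel and Levina [1].

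In [5], sparsity is measured by counting closed walks in the graph of nonzero covariances, and only finitely many moments are assumed. The proof first studies an oracle estimator, which knows the graph. It bounds the expected trace of a power of the error, using Hölder's inequality along each walk and a combinatorial expansion of the moments of each entry. It then shows that thresholding finds the graph. Small nonzero covariances, the sample mean and correlation matrices each require further arguments.

The analysis of [1] starts instead from the largest entrywise error, but it needs every row to be sparse, which is a stronger assumption. The shortest argument we know for graph sparsity is that of Wainwright ([7], Theorem 6.23). It dominates the error matrix, entry by entry, by a multiple of the adjacency matrix. It then controls the largest entrywise error through tail bounds for sub-exponential variables. This last step requires sub-Gaussian coordinates, so the result does not contain the theorem of [5]. With polynomial tails, the standard course is to work with truncated variables, as Cai and Liu [2] do, or to call on inequalities of Fuk–Nagaev type [6], as Chen, Xu and Wu [4] do.

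In this paper we keep the deterministic step of [7] and dispense with the concentration theory. The product $\prod_l(1+Z_l+Z_l^2)$ is always positive. For independent centered $Z_l$, its mean depends only on their variances. When the $Z_l$ are small, it dominates $\exp(\sum_l Z_l)$. We borrow the use of such products from Catoni [3], who designed robust estimators of a mean around them. Here they are applied to the ordinary sample covariance matrix. The resulting argument proves Theorems 1–4 of [5] under weaker hypotheses, and relies on none of the papers cited above.

**2. Sparse matrices: definitions and setting.** We write $\|\cdot\|_2$ for the operator norm. The adjacency matrix of a covariance matrix $\Sigma_p=(\sigma(i,j))$ is the matrix $A_p$ with entries $A_p(i,j)=1_{\sigma(i,j)\ne0}$. The following notion is due to [5].

DEFINITION 1. Let $0\le\beta\le1$. The sequence $\Sigma_p$ is *$\beta$-sparse* if, for every even $k\geq 2$, there is a constant $f(k)$ such that
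$$\operatorname{trace}(A_p^k)\le f(k)\,p^{\beta(k-1)+1}\qquad\text{for all }p.$$

For each $n\ge2$ we observe an $n\times p$ matrix $X=(X_{l,i})$ with i.i.d. rows $X_1,\dots,X_n$. The law of a row may change with $n$, and its coordinates may be arbitrarily dependent. The matrices for different $n$ are defined on one probability space, with any joint law. As in [5] (see the comment following the proof of Theorem 2 there), moment bounds are uniform in $n$ and in the coordinate.

Given constants $K>0$ and $\alpha$, we put $t=Kn^{-\alpha}$ and denote by $T_\alpha(S)$ the matrix with entries $S(i,j)1_{|S(i,j)|\ge t}$.

**3. Consistency of entrywise thresholding.**

3.1. *Covariance and correlation matrices.* We begin with data of known mean. The sample covariance and sample correlation matrices will then take a few lines each.

THEOREM 1. *Suppose that $p=\mathrm O(n)$, that the rows of $X$ have mean $0$ and covariance $\Sigma_p$, and that $\mathbf E X_{1,i}^{12}\le M$ for all $i$ and $n$. Suppose that $\Sigma_p$ is $\beta$-sparse with $\beta<1/2$. Let $\alpha<1/2$, and assume one of the following:*

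(a) *every nonzero entry of $\Sigma_p$ has absolute value at least $Cn^{-\alpha_0}$, for some constants $C>0$ and $\alpha_0<\alpha$;*

(b) *$\alpha>\beta$.*

*Then, with $S_p=\frac1n\sum_{l=1}^nX_lX_l'$,*
$$\|T_\alpha(S_p)-\Sigma_p\|_2\to0\qquad\text{a.s.}$$

This contains Theorem 1 of [5]. That theorem assumes $p\asymp n$, condition (a), and moments of order $4k$, where $k$ is an integer satisfying, among other conditions,
$$k\ge\frac{1.5+\varepsilon+\eta}{2\eta},\qquad \eta=\tfrac12-\beta,\quad \varepsilon>0.$$
Since $\eta\le1/2$, the right-hand side exceeds $2$. Hence $k\ge3$ and $4k\ge12$. The refinement in Theorem 4 of [5] keeps this moment condition, drops (a), and uses an exponent $\alpha\in(\beta,1/2)$. It is therefore covered by (b).

PROOF OF THEOREM 1. We first bound the entries of $S_p-\Sigma_p$. We then pass to the operator norm, for a fixed realization of the data.

**Probabilistic part of the proof.** We show that almost surely, for all large $n$,
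$$r_n:=\max_{i,j}|S_p(i,j)-\sigma(i,j)|\le\frac{4(\log n)^2}{\sqrt n}.\tag{1}$$
Put $b=\sqrt n\log n$. For each pair $(i,j)$ and each sign $s=\pm1$, let
$$Z_l=Z_l^{i,j,s}=s\,\frac{X_{l,i}X_{l,j}-\sigma(i,j)}{b},\qquad 1\le l\le n.$$
These $n$ variables are independent and centered. The moment bound gives $\mathbf EZ_l^2\le M^{1/3}/b^2$ and $|\sigma(i,j)|\le M^{1/6}$. Consider
$$W_n=\frac1{b^6}\sum_{l,i}X_{l,i}^{12}+\frac1{n^4}\sum_{i,j,s}\ \prod_{l=1}^n(1+Z_l+Z_l^2).$$
Every term is nonnegative, because $1+z+z^2>0$ for all real $z$. By independence,
$$\mathbf EW_n\le\frac{npM}{b^6}+\frac{2p^2}{n^4}\Bigl(1+\frac{M^{1/3}}{n(\log n)^2}\Bigr)^n=\mathrm O\Bigl(\frac1{n(\log n)^6}\Bigr).$$
Thus $\sum_nW_n$ has finite mean, and so $W_n\to0$ a.s.

Fix a realization for which $W_n\to0$. The first sum in $W_n$ shows that $X_{l,i}^2/b\le W_n^{1/6}$ for all $l$ and $i$. For $n$ large we therefore have $W_n\le1$ and, for all $l,i,j,s$,
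$$|Z_l|\le W_n^{1/6}+M^{1/6}/b\le1.$$
Since $e^z\le1+z+z^2$ for $|z|\le1$, the second sum in $W_n$ gives
$$\exp\Bigl(\frac{sn}{b}\bigl(S_p(i,j)-\sigma(i,j)\bigr)\Bigr)=\prod_{l=1}^ne^{Z_l}\le\prod_{l=1}^n(1+Z_l+Z_l^2)\le n^4$$
for all $i,j,s$. Taking logarithms proves (1).

**Deterministic part of the proof.** All we use from (1) is that $r_n=\mathrm O(n^{-\gamma})$ for every $\gamma<1/2$. In particular, $r_n<t$ for large $n$. Let $\Delta_p=T_\alpha(S_p)-\Sigma_p$.

If $\sigma(i,j)=0$, then $|S_p(i,j)|<t$, so $\Delta_p(i,j)=0$. For the other entries we distinguish the two cases.

- Under (a), $|S_p(i,j)|\ge Cn^{-\alpha_0}-t\ge t$ for large $n$. The entry is kept, and $|\Delta_p(i,j)|\le r_n$.
- Under (b), thresholding moves the entry by at most $t$, and $|\Delta_p(i,j)|\le r_n+t\le2t$.

Take any $\gamma\in(\beta,1/2)$ in case (a), and $\gamma=\alpha$ in case (b). In both cases $\gamma>\beta$, and for large $n$
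$$|\Delta_p(i,j)|\le h_nA_p(i,j)\quad\text{for all }i,j,\qquad\text{with }h_n=\mathrm O(n^{-\gamma}).$$
For every unit vector $x$, it follows that
$$|x'\Delta_px|\le h_n\sum_{i,j}A_p(i,j)|x_i||x_j|\le h_n\|A_p\|_2.$$
Both $\Delta_p$ and $A_p$ are symmetric, so for every even $k$,
$$\|\Delta_p\|_2\le h_n\|A_p\|_2\le h_n\bigl(\operatorname{trace}(A_p^k)\bigr)^{1/k}=\mathrm O(n^{\beta-\gamma+1/k}).\tag{2}$$
This tends to $0$ once we choose $k>1/(\gamma-\beta)$. $\square$

The deterministic part applies to any symmetric estimator whose largest entrywise error is a.s. $\mathrm O((\log n)^2/\sqrt n)$. This is all we have to check in the next two results.

THEOREM 2 (Sample covariance matrix). *Theorem 1 remains true when the rows have an arbitrary mean $\mu$ and $S_p$ is replaced by*
$$\widetilde S_p=\frac1{n-1}\sum_{l=1}^n(X_l-\bar X)(X_l-\bar X)'.$$

PROOF. Subtracting $\mu$ from each row changes neither $\widetilde S_p$ nor $\Sigma_p$, and the twelfth moments remain bounded by $2^{12}M$. So we may assume $\mu=0$.

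The proof of (1) used only that $\sigma(i,j)=\mathbf E(X_{1,i}X_{1,j})$, and not that the data are centered. We can therefore apply it to $X$ with a column of ones appended. This shows that a.s., for large $n$, the entries of both $S_p-\Sigma_p$ and $\bar X$ are at most $4(\log n)^2/\sqrt n$ in absolute value. Since
$$\widetilde S_p-\Sigma_p=\frac n{n-1}\bigl(S_p-\Sigma_p-\bar X\bar X'\bigr)+\frac{\Sigma_p}{n-1},$$
we obtain
$$\max_{i,j}|\widetilde S_p(i,j)-\sigma(i,j)|=\mathrm O\bigl((\log n)^2/\sqrt n\bigr)\qquad\text{a.s.}\tag{3}$$
The deterministic part now applies. $\square$

For correlations, the moment condition refers to the standardized variables. This is also how it is used in the proof of Theorem 3 of [5].

THEOREM 3 (Correlation matrices). *Suppose that the variables, centered and scaled to variance $1$, satisfy the assumptions of Theorem 1, so that $\Sigma_p$ is now the population correlation matrix. If $R_p$ is the sample correlation matrix, then $\|T_\alpha(R_p)-\Sigma_p\|_2\to0$ a.s.*

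PROOF. The matrix $R_p$ is unaffected by standardization, so we may assume $\sigma(i,i)=1$. By (3), a.s. and uniformly in $i$, we have $\widetilde S_p(i,i)=1+\mathrm O((\log n)^2/\sqrt n)$. In particular $R_p$ is well defined for large $n$. Using (3) again, together with $|\sigma(i,j)|\le1$,
$$R_p(i,j)=\frac{\widetilde S_p(i,j)}{\sqrt{\widetilde S_p(i,i)\widetilde S_p(j,j)}}=\sigma(i,j)+\mathrm O\bigl((\log n)^2/\sqrt n\bigr)$$
uniformly in $i$ and $j$. The deterministic part applies once more. $\square$

3.2. *Discussion.*

3.2.1. *The range of thresholds.* Theorem 1 of [5] is stated for every $\alpha\in(\alpha_0,1/2)$. However, the step of its proof that excludes false nonzero entries uses the inequality $k(1-2\alpha)\ge3+\varepsilon$, which is not among the hypotheses. This inequality fails for any given $k$ when $\alpha$ is close to $1/2$, and it fails for every $\alpha>0$ when $k=3$. The proof above establishes the theorem in the whole stated range.

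Applying the usual moment form of the Fuk–Nagaev inequality to each entry would not be enough for this. With twelve moments, the products $X_{l,i}X_{l,j}$ have six. The polynomial term of that inequality, at deviation $n^{-\gamma}$, is then of order $n^{6\gamma-5}$. After a union bound over $p^2\asymp n^2$ entries, it is summable only for $\gamma<1/3$. The first sum in $W_n$ avoids this loss because it runs over the $np$ entries of $X$, and not over the $np^2$ products.

3.2.2. *The number of moments.* In (1), the exponent $12$ cannot be replaced by any $q<12$. Take $p=n$, with independent data matrices for different $n$. Let the entries be i.i.d., equal to $\pm n^{3/q}$ with probability $n^{-3}/2$ each and to $0$ otherwise. Then $\mathbf E|X_{1,1}|^q=1$ and $P(X\ne0)\sim1/n$. By the second Borel–Cantelli lemma, a.s. for infinitely many $n$ we have $r_n\ge n^{6/q-1}-n^{6/q-3}$, and $6/q-1>-1/2$. We do not claim that twelve moments are necessary for operator norm consistency itself.

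3.2.3. *Rates and larger dimensions.* By (2), for every $\varepsilon>0$, the error is a.s. $\mathrm O(n^{\beta-1/2+\varepsilon})$ under (a) and $\mathrm O(n^{\beta-\alpha+\varepsilon})$ under (b).

Suppose more generally that $p=\mathrm O(n^\nu)$ with $\nu>0$, and that the absolute moments of order $q=8+4\nu$ are bounded. In $W_n$, replace $X_{l,i}^{12}/b^6$ by $|X_{l,i}|^q/b^{q/2}$ and $n^4$ by $n^{2+2\nu}$. The same computation gives (1) with the constant $2+2\nu$ in place of $4$. Theorems 1–3 then hold provided $\nu\beta<1/2$, with (b) replaced by $\alpha>\nu\beta$.

**4. Conclusion.** The consistency of hard thresholding for $\beta$-sparse matrices rests on two facts. The largest entrywise error is at most $n^{-1/2+o(1)}$, and the adjacency matrix has norm at most $n^{\beta+o(1)}$. The second is immediate from the definition of sparsity, and the first follows from a bound on $\mathbf EW_n$. Because the two are proved separately, the number of moments required does not depend on the sparsity index, on the size of the nonzero covariances or on the threshold.
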